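\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\data}{\mathscr{D}}
\newcommand{\cplx}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{A short proof of the Floer-Gysin exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main results}

The Floer-Gysin sequence of Biran and Khanevsky~\cite{BK} is the
symplectic counterpart of the exact sequence
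\[
\cdots \longrightarrow H^k(L) \xrightarrow{\ \cup e\ } H^{k+2}(L)
\xrightarrow{\ \pi^*\ } H^{k+2}(\Gamma) \xrightarrow{\ \pi_*\ }
H^{k+1}(L) \longrightarrow \cdots
\]
of a circle bundle $\pi:\Gamma\to L$ with Euler class $e$. We give a
short proof of it, which needs no symplectic field theory and never
compares the holomorphic disks on $L$ with those on $\Gamma$.

The setting is that of~\cite{BK}. Let $(M^{2n+2},\omega)$, $n\geq1$, be
a closed integral symplectic manifold and $\Sigma\subset M$ a symplectic
hyperplane section, so that $W=M\setminus\Sigma$ is Weinstein. The
boundary of a standard tubular neighborhood of $\Sigma$ is a circle
bundle $\pi:P\to\Sigma$. A closed Lagrangian $L\subset\Sigma$ gives rise
to the Lagrangian $\Gamma=\pi^{-1}(L)\subset W$. As usual all these
manifolds are connected. Suppose that $L$ is monotone with minimal Maslov
number $N\geq2$. Write $HF(L)$ and $HF(\Gamma)$ for the self Floer
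cohomologies in $\Sigma$ and in $W$, with coefficients in
$\Lambda=\Z_2[t^{-1},t]$, $\deg t=N$, and $*$ for their products. (If
$N=\infty$, omit $t$ throughout.)

\begin{thm}[Biran-Khanevsky]\label{T:main}
Suppose that $\dim_\R\Sigma\geq4$ or that $W$ is subcritical. There are
canonical maps $i$, $p$ and a canonical class $e_F\in HF^2(L)$ for which
the sequence
\[
\cdots \to HF^k(L) \xrightarrow{\,*e_F\,} HF^{k+2}(L)
\xrightarrow{\ i\ } HF^{k+2}(\Gamma) \xrightarrow{\ p\ } HF^{k+1}(L)
\to \cdots
\]
is exact. For all $\alpha,\beta\in HF(L)$ and
$\wt\alpha,\wt\beta\in HF(\Gamma)$ they satisfy
\begin{equation}\label{eq:mult}
\begin{gathered}
i(\alpha*\beta)=i(\alpha)*i(\beta),\\
p(\wt\alpha*i(\beta))=p(\wt\alpha)*\beta,\qquad
p(i(\alpha)*\wt\beta)=\alpha*p(\wt\beta).
\end{gathered}
\end{equation}
\end{thm}

Canonical means independent of all auxiliary choices. Our maps are
constructed differently from those of~\cite{BK}, and we do not compare
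the two constructions.

Perutz~\cite{Pe} proved a Gysin sequence for the Floer homology of the
Lagrangian correspondence defined by a spherically fibered coisotropic,
and Gironella and Zhang~\cite{GZ} recently obtained a categorical
version. These results concern quilted Floer groups. Passing from those
to $HF(\Gamma)$ calls for a geometric composition theorem~\cite{WW,LL},
which we do not use. Diogo, Tonkonog, Vianna and Wu~\cite{DTVW} develop
the neck stretching of~\cite{BK} further. They show that when $\Sigma$
has minimal Chern number $1$ there can be Maslov~$2$ disks on $\Gamma$ in
$W$ which are not lifts of disks on $L$. Such disks need no special
treatment below. In fact the proof applies to any hypersurface fibered by
its characteristic circles, see~\S\ref{S:further}.

\subsection{Main ideas in the proof of Theorem~\ref{T:main}}
The proof in~\cite{BK} matches pearly trajectories on $\Gamma$ with
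trajectories on $L$. This requires stretching the neck to keep disks away
from the skeleton of $W$, lifting disks from $\Sigma$, and proving
regularity for non-generic almost complex structures. These steps are
then repeated for the comparison maps and for the product.

We use instead a single Floer complex $B$, that of the Lagrangians
$\Gamma\times L$ and $\operatorname{graph}(\pi)$ in
$W\times\overline\Sigma$. They meet cleanly along a copy of $\Gamma$, and
an elementary inequality shows that modulo $t$ the complex $B$ is the
Morse complex of $\Gamma$. Its minimum is a cocycle $b$. The first
Lagrangian is a product, so both $L$ and $\Gamma$ act on $B$. Now a chain
map over $\Z_2[t]$ is a quasi-isomorphism as soon as it is one modulo
$t$. Hence $b$ generates $H(B)$ freely over the ring of $\Gamma$, and the
equation
\[
i(\alpha)\cdot b=b\cdot\alpha
\]
defines a ring homomorphism $i$. The same principle deforms the classical
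Gysin sequence into an exact sequence containing $i$. Finally, $p$ is the
adjoint of $i$ under Poincar\'e duality, which makes its multiplicative
properties formal.

Several ingredients have earlier sources. The graph of $\pi$, and the map
out of a mapping cone in~\S\ref{Sb:cone}, are modeled on~\cite{Pe}.
Extracting a homomorphism from a cyclic element of a bimodule is a device
of Fukaya~\cite{Fu}, and is close to the method of Lekili and
Lipyanskiy~\cite{LL}. That strips of small energy are gradient lines goes
back to Floer~\cite{Fl}, Oh~\cite{Oh2} and Po\'zniak~\cite{Po}. Actions
of pearl complexes on Floer complexes appear in~\cite{Ch,Am}. The Morse
function on $\Gamma$ is the one used in~\cite{BK}. The only facts about
holomorphic curves that we quote are the general foundations of monotone
Floer theory.

\subsection{Organization of the paper}
The two Lagrangians are introduced in~\S\ref{S:circle}, and the pearl
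complex is recalled in~\S\ref{S:qh}. We construct $B$
in~\S\ref{S:complex} and the two actions in~\S\ref{S:products}.
Theorem~\ref{T:main} is proved in~\S\ref{S:euler} and extended
in~\S\ref{S:further}.

\section{The Lagrangian circle bundle and its correspondence}
\label{S:circle}

\subsection{Monotonicity}
The following properties are part of the circle bundle
construction~\cite{Bi1,Bi2}. The manifold $W$ is convex at infinity. We
have $\omega|_P=\pi^*\sigma$, where $\sigma$ is a positive multiple of
$\omega|_\Sigma$, and from now on $\Sigma$ carries the form $\sigma$. The
complement of the skeleton $\Delta\subset W$ deformation retracts onto
$P$. Finally $\dim\Delta\leq n+1$, and $\dim\Delta\leq n$ if $W$ is
subcritical. Let $\mu$ denote the Maslov index, and let $\kappa>0$ be
such that $\sigma=\kappa\mu$ on $\pi_2(\Sigma,L)$.

\begin{lem}[cf.~\cite{Bi2}]\label{L:monotone}
We have $\omega=\kappa\mu$ on $\pi_2(W,\Gamma)$, and the minimal Maslov
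number of $\Gamma$ is $N$.
\end{lem}

\begin{proof}
The bijection $\pi_*:\pi_2(P,\Gamma)\to\pi_2(\Sigma,L)$ preserves areas.
It also preserves Maslov indices, because
$TW|_P\cong\pi^*T\Sigma\oplus\mathbb{C}$ with $T\Gamma$ corresponding to
$\pi^*TL\oplus\R$. By the hypothesis of Theorem~\ref{T:main}, $\Delta$
has codimension at least $3$. So $\pi_2(P,\Gamma)\to\pi_2(W,\Gamma)$ is
onto.
\end{proof}

The skeleton and the Weinstein structure will not appear again.

\subsection{A clean pair}
Put $\overline\Sigma=(\Sigma,-\sigma)$. In $V=W\times\overline\Sigma$,
with its symplectic form $\Omega$, consider the Lagrangians
\[
K_0=\Gamma\times L,\qquad K_1=\{(q,\pi(q))\mid q\in P\}.
\]
They intersect cleanly along $C=\{(q,\pi(q))\mid q\in\Gamma\}$, which we
identify with $\Gamma$. A \emph{strip} is a map $u(s,\tau)$ from
$\R\times[0,1]$ to $V$ with $u(s,0)\in K_0$ and $u(s,1)\in K_1$, which
converges to points of $C$ as $s\to\pm\infty$.

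\begin{lem}\label{L:strips}
Every strip is homotopic, with fixed ends, to a $\tau$-independent strip
in $C$ to which a disk in $(W,\Gamma)\times\{\mathrm{pt}\}$ has been
attached along the boundary $\tau=0$.
\end{lem}

\begin{proof}
Write $u=(v,w)$. Using a connection on $P$, lift each path $w(s,\cdot)$
to the horizontal path $\wt w(s,\cdot)$ with $\wt w(s,1)=v(s,1)$. For
$r\in[0,1]$ put $w_r(s,\tau)=w(s,r\tau)$, and let $v_r(s,\cdot)$ be the
path $v(s,\cdot)$ followed by $\wt w(s,\cdot)$ run backwards from $1$ to
$r$. The maps $(v_r,w_r)$ form a homotopy of strips. At $r=0$ the
component $w_0$ is independent of $\tau$, the boundary $\tau=1$ lies in
$C$, and $v_0$ has its whole boundary on $\Gamma$. So $v_0$ is the
required disk.
\end{proof}

The Maslov index of this disk is $\Omega(u)/\kappa$. We denote it by
$\mu(u)$. It is a multiple of $N$.

\section{Lagrangian quantum cohomology}\label{S:qh}

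Put $\Lambda^+=\Z_2[t]$, and let $K$ be $L$ or $\Gamma$. We recall the
pearl complex of Biran and Cornea~\cite{BC1,BC2} in cohomological form. A
datum $\data$ consists of a Morse function on $K$ with a single local
minimum, a metric, and a compatible almost complex structure. A
\emph{string} is a sequence of segments of negative gradient lines, in
which consecutive segments are joined by non-constant holomorphic disks.
Each disk is entered at $-1$ and left at $1$, and is taken modulo the
automorphisms fixing these points. The complex $\cplx(\data)$ is freely
generated over $\Lambda^+$ by the critical points $x$, graded by their
Morse index $|x|$. The coefficient of $xt^j$ in $dy$ counts rigid strings
of Maslov index $jN$ from $x$ to $y$.

The product $\cplx(\data_1)\otimes\cplx(\data_2)\to\cplx(\data_3)$ counts
rigid configurations made of a possibly constant \emph{core} disk with
three marked boundary points, a string arriving from the output, and two
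strings leaving for the inputs. We give the three strings independent
data, and the core a domain-dependent almost complex structure which
matches theirs near the marked points. As usual, this does not affect the
product in cohomology. We use two standard facts.

\begin{enumerate}
\item[(Q1)] The cohomology $Q^+H(K)$ is a ring which does not depend on
the generic data, and the minimum represents its unit. The ring
$Q^+H(K)\otimes_{\Lambda^+}\Lambda$ is canonically isomorphic to $HF(K)$
\cite{BC1}, \cite[Theorem~A]{BC2}.
\item[(Q2)] The sum of the coefficients of the local maxima defines a
canonical map $\tr_K:Q^+H(K)\to\Lambda^+$ of degree $-\dim K$. The
pairing $\langle\alpha,\beta\rangle=\tr_K(\alpha*\beta)$ on $HF(K)$ is
non-degenerate~\cite[\S4.4]{BC2} and symmetric.
\end{enumerate}

To see the symmetry, use one almost complex structure everywhere, and
note that a maximum imposes an open condition on the output point. So in
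a rigid configuration the output string has no disks and the core is
constant. The pairing thus counts the points where a string to $\alpha$
meets a string to $\beta$.

For a complex $Q$ of finitely generated free graded $\Lambda^+$-modules
put $\bar Q=Q/tQ$. There is an exact sequence
\begin{equation}\label{eq:modt}
H^{k-N}(Q)\xrightarrow{\ t\ }H^k(Q)\longrightarrow H^k(\bar Q)
\longrightarrow H^{k+1-N}(Q).
\end{equation}

\begin{lem}\label{L:nakayama}
If $H^k(\bar Q)=0$ for all $k<k_0$, then $H^k(Q)=0$ for all $k<k_0$ and
$H^{k_0}(Q)\cong H^{k_0}(\bar Q)$. In particular, a chain map between
such complexes is a quasi-isomorphism if it is one modulo $t$.
\end{lem}

\begin{proof}
Since $Q$ is bounded below and $N\geq2$, the first assertion follows
from~\eqref{eq:modt} by induction on $k$. For the second, apply the first
to the mapping cone.
\end{proof}

\section{The Floer complex of the pair}\label{S:complex}

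\subsection{Setting}\label{Sb:setting}
Choose a Morse function $f$ on $L$ with a single local minimum $m$, and a
Morse-Smale negative gradient field $X$ for $f$. Trivialize $\Gamma$ near
each $x\in\Crit f$, and choose a connection which is trivial there. Let
$\chi_x$ be a cutoff function supported in that neighborhood and equal to
$1$ near $x$. Let $\varphi$ be a Morse function on $S^1$ with two
critical points. For small $\eta>0$ put
\[
\wt f=f\circ\pi+\eta\sum_x(\chi_x\circ\pi)\,\varphi,\qquad
\wt X=X^{\mathrm{hor}}-\eta\sum_x(\chi_x\circ\pi)\,\nabla\varphi .
\]
Then $\wt X$ projects to $X$. Over each $x\in\Crit f$ there are two
critical points $x'$, $x''$ of $\wt f$, of indices $|x|$ and $|x|+1$, and
there are no others. The field $\wt X$ is the negative gradient of
$\wt f$ near these points, and $d\wt f(\wt X)<0$ away from them. Hence it
is the negative gradient for some metric $g$. The unstable manifold of
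$x'$ is a section of $\pi$ over that of $x$, and the stable manifold of
$x''$ is a section over that of $x$. The other two invariant manifolds
are open in the corresponding preimages. For a generic connection the
sections meet transversely, so that $\wt X$ is Morse-Smale.

Fix a compatible almost complex structure $J$ on $V$ which is split and
induces the metric $g$ on $C$. It exists because every metric on a
Lagrangian is induced by a compatible structure, and
$g=(g-\pi^*g_L)+\pi^*g_L$ for a small metric $g_L$ on $L$. Outside a
compact set, all our almost complex structures will be split, with a
fixed $W$-component for which the maximum principle holds.

Extend $\wt f$ to a compactly supported function $G$ on $V$ whose
gradient is tangent to $C$ along $C$. The Hamiltonian $\eps G$ has vector
field $\eps J\nabla G$, and its Floer equation is
\begin{equation}\label{eq:floer}
\partial_su+J(\partial_\tau u-\eps J\nabla G)=0 .
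\end{equation}
A strip \emph{from $x$ to $y$} tends to $x$ as $s\to-\infty$ and to $y$
as $s\to+\infty$.

\subsection{Strips of zero area}

\begin{prop}\label{P:local}
For all sufficiently small $\eps>0$ the following hold.
\begin{enumerate}
\item The Hamiltonian chords from $K_0$ to $K_1$ are the constant paths
at the critical points of $\wt f$. They are non-degenerate.
\item A strip $u$ from $x$ to $y$ has Fredholm index $|x|-|y|+\mu(u)$.
\item The solutions of~\eqref{eq:floer} with $\mu(u)=0$ are exactly the
flow lines of $\eps\wt X$ in $C$. They are regular.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\lambda=\Omega(\nabla G,\cdot)$ be the $1$-form dual to $J\nabla G$.
We claim that there is a constant $c$ such that every path
$\gamma:[0,1]\to V$ from $K_0$ to $K_1$ satisfies
\begin{equation}\label{eq:key}
\Big|\int_\gamma\lambda\Big|\leq c\,\operatorname{length}(\gamma)^2
\leq c\int_0^1|\dot\gamma|^2 .
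\end{equation}
As $\lambda$ is bounded, only paths of small length $l$ matter. The
intersection is clean, so such a path lies in one of finitely many charts
in which $K_0$ and $K_1$ are linear subspaces, and stays within $O(l)$ of
a point $q\in C$. Since $\nabla G(q)\in T_qK_0\cap T_qK_1$, the covector
$\lambda_q$ vanishes on $T_qK_0+T_qK_1$. Hence the constant form
$\lambda_q$ integrates to zero over $\gamma$. As
$\lambda-\lambda_q=O(l)$ along $\gamma$, the claim follows.

Take $\eps<1/c$. A chord satisfies
$\int|\dot\gamma|^2=\eps\int_\gamma\lambda$, so by~\eqref{eq:key} it is
constant. It is therefore a point of $C$ where $\nabla G=0$. A solution
of~\eqref{eq:floer} satisfies
\[
\Omega(u)=\iint\big(|\partial_\tau u|^2-\eps\lambda(\partial_\tau u)\big)
\geq(1-c\eps)\iint|\partial_\tau u|^2 .
\]
If $\Omega(u)=0$ then $u$ is independent of $\tau$. So it lies in $C$,
where~\eqref{eq:floer} reads $\partial_su=\eps\wt X$. The converse is
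clear.

Next let $\gamma(s)$ be any path in $C$ from $x$ to $y$, of speed
$O(\eps)$, and let $D$ be the linearization of~\eqref{eq:floer} along it.
The operator $D$ preserves the $\tau$-independent sections of
$\gamma^*TC$. It acts on them as the linearized Morse operator, whose
index is $|x|-|y|$. On the quotient by these sections $D$ equals
$\partial_s+J\partial_\tau+O(\eps)$, with leading coefficients varying at
rate $O(\eps)$. For $q\in C$ the operator $J(q)\partial_\tau$, with
boundary conditions $T_qK_0$ and $T_qK_1$, is self-adjoint with kernel
$T_qC$. So it is invertible on the quotient, and so is
$\partial_s+J(q)\partial_\tau$, uniformly in $q$. Patching these inverses
by slowly varying cutoff functions shows that $D$ is invertible on the
quotient when $\eps$ is small. Thus $D$ has the same index and cokernel
as the Morse operator. This completes~(3), and together with
Lemma~\ref{L:strips} it gives~(2). The same argument without the variable
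$s$ shows that the chords are non-degenerate.
\end{proof}

Attach an arbitrary disk on $K_0$ or $K_1$ to a constant strip and
apply~(2). We find that its Maslov index is a multiple of $N$ and its
area is $\kappa$ times that index. So every bubble has Maslov index at
least $2$ and area at least $2\kappa$.

\subsection{The complex}\label{Sb:B}
Fix $\eps$ as above, so small that $|\eps G|<\kappa/10$. The energy of a
Floer strip, for any domain-dependent almost complex structure, differs
from its area by less than $\kappa/5$. Hence $\mu(u)\geq0$ for all Floer
strips.

Replace $J$ by a small generic perturbation $J_\tau$. Let $B$ be the free
$\Lambda^+$-module on $\Crit\wt f$. The coefficient of $xt^j$ in $dy$ is
the number of rigid Floer strips from $x$ to $y$ with $\mu(u)=jN$, modulo
translation. Strips with $\mu(u)=0$ have too little energy to bubble, and
for $J$ itself they are regular. By compactness and the implicit function
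theorem, the perturbation does not change their count. So $\bar B$ is the
Morse complex of $\wt f$.

By Oh's theorem~\cite{Oh1}, $d\circ d$ is a scalar multiple of the
identity. The scalar counts the Maslov~$2$ disks through a point of $K_0$
and through a point of $K_1$. (The theorem needs the index of a strip to
determine its area, which is Proposition~\ref{P:local}(2).) Put $b=m'$.
Since $db$ has degree $1<N$, it is the Morse differential of the unique
minimum, which is zero. Hence the scalar vanishes and \emph{$B$ is a
complex}. Moreover $b$ represents the only non-zero class of lowest
degree in $H(B)$.

\section{Product structure}\label{S:products}

\begin{prop}\label{P:bimodule}
For generic data $\wt\data$ on $\Gamma$ and $\data$ on $L$ there are
chain maps over $\Lambda^+$
\[
\cplx(\wt\data)\otimes B\to B,\qquad B\otimes\cplx(\data)\to B,
\]
which make $H(B)$ a left $Q^+H(\Gamma)$-module and a right
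$Q^+H(L)$-module. The two actions commute. The associativity of the right
action comes from a map
$h:B\otimes\cplx(\data_1)\otimes\cplx(\data_2)\to B$ of degree $-1$ with
\begin{equation}\label{eq:h}
(dh+hd)(y,\alpha,\beta)=(y\cdot\alpha)\cdot\beta+y\cdot(\alpha*\beta).
\end{equation}
Up to isomorphisms preserving $[b]$, the bimodule $H(B)$ is independent
of all choices.
\end{prop}

This is the usual action of a Lagrangian on a Floer complex, performed in
each factor of $K_0$ separately. The proof occupies the rest of this
section.

\subsection{The moduli spaces}
Given a Floer strip $(v,w)$ and a marked point $z=(s,0)$, we can attach a
string in $(W,\Gamma)$ starting at $v(z)$, or a string in
$(\overline\Sigma,L)$ starting at $w(z)$. We use three types of
configurations, and do not divide by translations.
\begin{enumerate}
\item[(a)] One string is attached at $(0,0)$ and runs to an input
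critical point.
\item[(b)] A string in $\Gamma$ is attached at $(0,0)$ and a string in
$L$ at $(\ell,0)$, where $\ell\in\R$ is arbitrary.
\item[(c)] Two strings in the same factor, with data $\data_1$ and
$\data_2$, are attached at $(0,0)$ and $(\ell,0)$, where $\ell>0$.
Alternatively, a finite string with datum $\data_3$ leads from $(0,0)$ to
a core, from which these two strings leave.
\end{enumerate}
The almost complex structure depends on the point of the domain, and
equals $J_\tau$ far from the marked points. Near a marked point it is
split, and its relevant component is that of the attached string. As
in~\cite[\S9]{Se}, we choose it compatibly with the degenerations of the
domain. As $|\ell|\to\infty$ it splits into two structures of type~(a).
As $\ell\to0$ in~(c), it splits into the structure of type~(a) for
$\data_3$ and that of a core, with a fixed structure in the other factor.

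Suppose that the strip goes from $x$ to $y$, the inputs are
$a_1,\dots,a_r$ with $r\in\{1,2\}$, and the total Maslov index is $\mu$.
The virtual dimension is then
\[
\delta=|x|-|y|-\textstyle\sum|a_k|+\mu+r-1 .
\]
Each configuration with $\delta=0$ contributes $xt^{\mu/N}$. Type~(a)
defines the two actions, and type~(c) in the factor $L$ defines $h$.

We order the inputs of the product so that $\Gamma$ acts on the left.
(For the opposite convention, exchange the two boundary lines of the
strip.) Complex conjugation of the disk identifies the pearl complexes of
$L$ in $\overline\Sigma$ and in $\Sigma$, and reverses the product. This
is why $L\subset\Sigma$ acts on the right.

\subsection{Transversality}
Disks are \emph{absolutely distinct} if none of them is covered by the
images of the others. We use the following consequences of Lazzarini's
decomposition theorem~\cite{La}. A disk of Maslov index less than $4$ on
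a monotone Lagrangian with $N\geq2$ is simple. If the Lagrangian has
dimension at least $3$ and the almost complex structure is generic,
then by~\cite[Lemmas 3.2.2, 3.2.3]{BC1}:
\begin{itemize}
\item for a non-simple disk $u$ with $u(-1)\neq u(1)$ there is a simple
disk of smaller Maslov index with the same values at $\pm1$;
\item of two simple disks with infinite intersection, one contains the
other, and its boundary contains the boundary of the other.
\end{itemize}

\begin{lem}\label{L:transversality}
For generic data, consider the configurations with $\delta\leq1$,
allowing gradient segments of length zero. In each of their strings the
disks are simple and absolutely distinct. The configurations with $j$
segments of length zero form a manifold of dimension $\delta-j$. In
type~\textup{(b)}, the condition $\ell=0$ lowers this dimension by one.
\end{lem}

\begin{proof}
The dimension statements follow from the first assertion by the usual
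Sard-Smale argument~\cite{FHS}, \cite[\S3]{BC1}. Indeed, the strip and
the core carry domain-dependent structures and are automatically regular
when constant, and different strings carry independent data.

We prove the first assertion by induction on $\mu$. If some string
violates it, we produce a configuration with smaller $\mu$ and with
$\delta\leq-1$, which by induction cannot exist.

Suppose the Lagrangian containing the string has dimension at least $3$.
Delete a disk with $u(-1)=u(1)$, or replace a non-simple disk by a simple
one. If instead one disk lies in another, skip the smaller disk and
everything between the two. Each of these moves keeps the end points of
the string and lowers $\mu$, hence $\delta$, by at least $2$.

Suppose the dimension is at most $2$. Then the string has Maslov index at
least $4$, since otherwise it has at most one disk and that disk is
simple. Its far end is subject to a condition of codimension at most $2$.
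For an input this is clear. For a core it holds because product
configurations of negative dimension do not exist. Discard the string and
all that lies beyond it, and let the gradient line from its starting
point run to a critical point. This lowers $\delta$ by at least $4-2=2$.
\end{proof}

\subsection{Compactness}\label{Sb:compactness}
Consider a Gromov limit of configurations with $\delta\leq1$. Remove all
sphere bubbles, and all disk bubbles which are not needed to connect the
configuration. A disk bubble at a marked point of the strip is
holomorphic for a split structure, so it is a pair of disks in $W$ and in
$\overline\Sigma$. Keep only the component in the factor of the attached
string, and regard it as a new disk of that string, joined by a segment
of length zero. Treat in the same way the core which forms as $\ell\to0$
in~(c). If a bubble captures both marked points in~(b), give each string
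its own component.

If anything non-constant has been removed, $\delta$ has dropped by at
least $2$, contradicting Lemma~\ref{L:transversality}. A bubble at both
marked points in~(b) is also impossible, since it forces both $\ell=0$
and a segment of length zero.

It follows that the spaces with $\delta=0$ are finite. Those with
$\delta=1$ have three kinds of ends: a strip or a gradient line breaks, a
gradient segment shrinks to a point, or a single boundary node forms. A
regular disk in one factor, paired with a constant in the other, is
regular in $V$. So the gluing theorem for boundary
nodes~\cite[\S4]{BC1}, \cite[Chapter~7]{FOOO} applies, and matches the
ends of the last two kinds in pairs. The broken ends give the Leibniz
rules in type~(a). In type~(b) they give a homotopy between
$(\wt\alpha\cdot y)\cdot\beta$ and $\wt\alpha\cdot(y\cdot\beta)$. In
type~(c) they give~\eqref{eq:h} and its analogue for $\Gamma$.

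\subsection{Independence of auxiliary data}
Take two sets of choices in~\S\ref{S:complex} and interpolate linearly
between their Hamiltonians. Both are smaller than $\kappa/10$, so the
strips defining the continuation maps and their homotopies have area
greater than $-\kappa$. Hence these maps are defined over $\Lambda^+$.
They give a homogeneous isomorphism between the two versions of $H(B)$,
which must preserve the lowest class $[b]$. Now fix the datum of a
string, and slide its marked point along the boundary of the continuation
strip. The arguments of the last two subsections apply, and show that
continuation commutes with the action, whatever structures of type~(a)
are used on the two sides.

It remains to change the datum of the string. A rigid configuration of
type~(a) whose input is the minimum consists of a strip of index $0$ and
a string without disks, and this string imposes no condition. So the unit
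acts as a continuation map from $B$ to itself, that is, as the identity
of $H(B)$. By~\eqref{eq:h}, $y\cdot\alpha=y\cdot(\alpha*1)$ in
cohomology. Multiplication by $1$ is the canonical identification of
$H(\cplx(\data_1))$ with $H(\cplx(\data_3))$, so the right action does
not depend on the datum. The same holds on the left. This proves
Proposition~\ref{P:bimodule}. \qed

\section{The Floer-Euler class and the exact sequence}\label{S:euler}

\subsection{Reduction modulo $t$}
From now on take all almost complex structures close to $J$, or to its
components. Take the Morse data of the strings to be generic with respect
to both $\wt X$ and $X$. By Proposition~\ref{P:local}(3) and the
perturbation argument of~\S\ref{Sb:B}, modulo $t$ our operations count
flow lines of $\eps\wt X$ with gradient lines or gradient trees attached.
Let $B'\subset\bar B$ be the span of the points $x'$.

\begin{lem}\label{L:morse}
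The following hold modulo $t$.
\begin{enumerate}
\item The map $\wt\alpha\mapsto\wt\alpha\cdot b$ is a quasi-isomorphism
to $\bar B$.
\item The maps $d$, $y\mapsto y\cdot\alpha$ and
$y\mapsto h(y,\alpha,\beta)$ preserve $B'$.
\item Both $B'$ and $\bar B/B'$ are copies of the Morse complex of $f$,
the second shifted up by one degree. The maps
$\alpha\mapsto m'\cdot\alpha$ and $\alpha\mapsto m''\cdot\alpha$ are
quasi-isomorphisms to $B'$ and to $\bar B/B'$ respectively.
\end{enumerate}
\end{lem}

\begin{proof}
The stable manifold of $b$ is open and dense. So the map in~(1) counts
intersections of the unstable manifolds of $\wt f$ with the stable
manifolds of another function. This is the standard comparison map
between Morse complexes.

The conditions defining the maps in~(2) involve only the projection of
the flow line to $L$. A rigid configuration from $x''$ to $y'$ projects
to one of virtual dimension $-1$. The only possibility is a constant
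unmarked flow line, and then the two lines from $x''$ to $x'$ in the
fiber cancel. This proves~(2).

A rigid configuration from $x'$ to $y'$, or from $x''$ to $y''$, projects
to a rigid configuration from $x$ to $y$. Conversely, by the description
of the invariant manifolds in~\S\ref{Sb:setting}, the latter has exactly
one lift starting at $x'$ and exactly one ending at $y''$. No lift goes
from $x'$ to $y''$, since it would have dimension $-1$. So these two
lifts go from $x'$ to $y'$ and from $x''$ to $y''$. Thus on $B'$ and on
$\bar B/B'$ the differential and the action are those of $f$ on $L$. As
in~(1), both maps in~(3) are comparison maps.
\end{proof}

\subsection{The map $i$}
By Lemmas~\ref{L:morse}(1) and~\ref{L:nakayama}, the map
$\wt\alpha\mapsto\wt\alpha\cdot b$ is an isomorphism
$Q^+H(\Gamma)\to H(B)$. Define $i:Q^+H(L)\to Q^+H(\Gamma)$ by
\[
i(\alpha)\cdot b=b\cdot\alpha .
\]
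This map is canonical by Proposition~\ref{P:bimodule}. It is
multiplicative, because
\[
(i(\alpha)*i(\beta))\cdot b=i(\alpha)\cdot(b\cdot\beta)
=(i(\alpha)\cdot b)\cdot\beta=(b\cdot\alpha)\cdot\beta
=b\cdot(\alpha*\beta).
\]

\subsection{The class $e_F$}\label{Sb:cone}
Write $\cplx_k=\cplx(\data_k)$. Let $Q$, with $Q^k=B^k\oplus\cplx_1^{k+1}$,
be the cone of the map $\alpha\mapsto b\cdot\alpha$. By
Lemma~\ref{L:morse}(3), the projection $\bar Q\to\bar B/B'$ is a
quasi-isomorphism. So $H(\bar Q)$ vanishes in degrees below $1$, and in
degree $1$ it is $\Z_2$, corresponding to $m''$. By
Lemma~\ref{L:nakayama}, $H^1(Q)=\Z_2$. A cocycle representing the
generator is a pair $(\psi,e)\in B^1\oplus\cplx_1^2$ with
\[
de=0,\qquad d\psi=b\cdot e,\qquad
\psi\equiv m''\ \text{ in }\ \bar B/B' .
\]
Put $e_F=[e]$. By the exact sequence of the cone, the kernel of $i$ in
$Q^+H^2(L)$ is $\{0,e_F\}$. Hence $e_F$ is canonical.

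Let $Z$ be the cone of multiplication by $e$, so that
$Z^k=\cplx_3^k\oplus\cplx_2^{k-1}$ and
$d(\alpha,\beta)=(d\alpha+e*\beta,d\beta)$. Define $\Psi:Z\to B$ by
\[
\Psi(\alpha,\beta)=b\cdot\alpha+\psi\cdot\beta+h(b,e,\beta).
\]
By~\eqref{eq:h} and $d\psi=b\cdot e$, this is a chain map. Reduce it
modulo $t$ and apply Lemma~\ref{L:morse}. It maps the subcomplex
$\bar\cplx_3$ quasi-isomorphically to $B'$. On the quotients it induces
the quasi-isomorphism $\beta\mapsto m''\cdot\beta$. By the five lemma and
Lemma~\ref{L:nakayama}, $\Psi$ is a quasi-isomorphism. We obtain an exact
sequence
\begin{equation}\label{eq:les}
Q^+H^{k}(L)\xrightarrow{\,e_F*\,}Q^+H^{k+2}(L)\xrightarrow{\ i\ }
Q^+H^{k+2}(\Gamma)\to Q^+H^{k+1}(L)\xrightarrow{\,e_F*\,}\cdots
\end{equation}

\subsection{The map $p$, and the end of the proof}
Invert $t$, and write $R=HF(L)$ and $S=HF(\Gamma)$. Every graded
$\Lambda$-module is free, so we may argue with ranks as for vector
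spaces. The kernel and the cokernel of an endomorphism of $R$ have the
same rank. Therefore~\eqref{eq:les} gives
\begin{equation}\label{eq:ranks}
\ker i=e_F*R,\qquad \rk S=2\rk(\im i).
\end{equation}
Using (Q2), define the canonical map $p:S\to R$ by
\[
\langle p(\wt\alpha),\beta\rangle=\langle\wt\alpha,i(\beta)\rangle .
\]
It has degree $\dim L-\dim\Gamma=-1$. For every $\gamma\in R$ we have
\begin{align*}
\langle p(\wt\alpha*i(\beta)),\gamma\rangle
&=\tr_\Gamma(\wt\alpha*i(\beta*\gamma))
=\langle p(\wt\alpha)*\beta,\gamma\rangle,\\
\langle p(i(\alpha)*\wt\beta),\gamma\rangle
&=\tr_\Gamma(\wt\beta*i(\gamma*\alpha))
=\tr_L(p(\wt\beta)*\gamma*\alpha)
=\langle\alpha*p(\wt\beta),\gamma\rangle,
\end{align*}
where the second line uses the symmetry of both pairings. This
proves~\eqref{eq:mult}. It remains to check exactness at the three
places.

\emph{We have $\ker p=\im i$.} By~\eqref{eq:modt}, the module $Q^+H(L)$
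is generated in degrees at most $n$. The map $\tr_\Gamma\circ i$ has
degree $-(n+1)$ and takes values in $\Lambda^+$, so it vanishes. Thus
$\langle i(\alpha),i(\beta)\rangle=\tr_\Gamma(i(\alpha*\beta))=0$, that
is, $\im i\subset(\im i)^\perp=\ker p$. By~\eqref{eq:ranks} the two sides
have the same rank.

\emph{We have $\im p=\ker(*e_F)$.} Indeed,
$\im p=(\ker i)^\perp=(e_F*R)^\perp$. Since
$\langle\alpha,e_F*\gamma\rangle=\langle\alpha*e_F,\gamma\rangle$, this
is the set of $\alpha$ with $\alpha*e_F=0$.

\emph{We have $\ker i=R*e_F$.} The right side lies in the left because
$i$ is multiplicative and $i(e_F)=0$. By the previous paragraph its rank
is $\rk R-\rk(\ker i)^\perp=\rk(\ker i)$.

The proof of Theorem~\ref{T:main} is complete. \qed

\section{Further results and generalizations}\label{S:further}

The hyperplane section was used only to show that $\Gamma$ is monotone.
Conversely, if $\Gamma$ is monotone then the first two sentences of the
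proof of Lemma~\ref{L:monotone} show that $L$ is monotone with the same
constant, and that $N_\Gamma$ divides $N_L$. Taking $N=N_\Gamma$ in the
argument above, we obtain the following.

\begin{thm}\label{T:general}
Let $(W,\omega)$ be closed, convex at infinity, or a product of such
manifolds. Let $P\subset W$ be a hypersurface which is a principal circle
bundle $\pi:P\to\Sigma$ over a closed connected symplectic manifold
$(\Sigma,\sigma)$, with $\omega|_P=\pi^*\sigma$. Let $L\subset\Sigma$ be
a closed connected Lagrangian such that $\Gamma=\pi^{-1}(L)$ is monotone
with $N_\Gamma\geq2$. Then the conclusions of Theorem~\ref{T:main} hold
with $\deg t=N_\Gamma$.
\end{thm}

In particular this gives exact sequences in the two other situations
considered in~\cite{BK}: that of a monotone $\Gamma$ in the closed
manifold $M$, and that of a Lagrangian in the product of $\Sigma$ with a
closed manifold.

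\begin{rem}
Modulo $t$ the map $i$ is $x\mapsto x'$, which is the Morse model of
$\pi^*$. The reduction of $e_F$ generates the kernel of $\pi^*$ in degree
$2$, so it is the classical Euler class. Let $c\in H^2(\Sigma;\Z_2)$ be
the Euler class of $P$, acting on $Q^+H(L)$ as in~\cite[Theorem~A]{BC2}.
Then $c*1$ has the same reduction. By~\eqref{eq:modt}, $e_F=c*1$ if
$N>2$, and $e_F=c*1+\nu t$ for some $\nu\in\Z_2$ if $N=2$. As $Q^+H(L)$
is a two-sided algebra over the quantum cohomology of $\Sigma$, the class
$e_F$ is central. The proof does not compute $\nu$, and both values occur
in Theorem~\ref{T:general}. For a circle in the plane, with $\Sigma=L$ a
point, we have $dm''=tm'$ and so $e_F=t$. For the equator of $S^2$ the
two hemispheres cancel, and $e_F=0$.
\end{rem}

\end{document}
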